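# A K-theoretic Hall–Littlewood extension of the Littlewood–Richardson rule for quasisymmetric Schur functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira gave a positive rule for the product of a row-strict quasisymmetric Schur function and a Schur function. We prove a subtraction-free rule for a deformation of this product with two independent parameters, a Hall–Littlewood parameter $t$ and a K-theoretic parameter $\beta$. The rule also covers atoms, keys, quasi-keys and permuted-basement atoms. At $\beta=0$ it recovers the recent positivity theorems of Du, Jin and Lin. At $t=0$ it gives positive rules for multiplying Lascoux atoms, quasiGrothendieck functions and quasiLascoux polynomials by Grothendieck polynomials. The method also proves two conjectures of Setiabrata and St. Dizier.

## 1. Introduction

### 1.1 Previous results

The main theorem of Ferreira's thesis [F, Theorem 2.3.1] is a rule
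$$\mathcal{RS}_\alpha\, s_\lambda=\sum_\tau N_{\alpha\lambda}^\tau\,\mathcal{RS}_\tau,\qquad N_{\alpha\lambda}^\tau\in\mathbb N, \tag{1}$$
where $\mathcal{RS}_\alpha$ is the row-strict quasisymmetric Schur function of Mason and Remmel [MR].

Haglund, Luoto, Mason and van Willigenburg [HLMW] proved such rules for column-strict quasisymmetric Schur functions $\mathcal{CS}_\alpha$, Demazure atoms and key polynomials. Searles [S] treated quasi-key polynomials, and Miller [Mi] treated permuted-basement atoms.

The strongest extensions known to me go in two separate directions.

* **Hall–Littlewood.** Du, Jin and Lin [DJL] multiply a $t$-atom, a quasisymmetric Hall–Littlewood function or a $t$-key by a Hall–Littlewood polynomial. They give a rule with coefficients in $\mathbb N[t,1-t]$.
* **K-theory.** Orelowitz and Yu [OY], extending Buch [B], give a positive rule for a Lascoux polynomial times a stable Grothendieck polynomial.

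For products of two symmetric spin Hall–Littlewood functions there is also a puzzle formula of Gunna, Wheeler and Zinn-Justin [GWZ].

We treat both deformations at once, in the quasisymmetric and nonsymmetric settings.

### 1.2 The polynomials

Let $\Bbbk=\mathbb Z[t,\beta]$. Call an element of $\Bbbk$ **positive** if it is a finite, possibly empty, sum of terms $t^a(1-t)^b\beta^d$ with $a,b,d\ge0$.

A *word* is an element $\gamma\in\mathbb Z^n$. It is *dominant* if it is weakly decreasing. Put
$$|\gamma|=\sum_i\gamma_i,\qquad \operatorname{asc}(\gamma)=\#\{i<j:\gamma_i<\gamma_j\}.$$
For $\gamma\in\mathbb N^n$, let $\gamma^+$ be the composition obtained by deleting its zeros.

On $\Bbbk[x_1^{\pm1},\dots,x_n^{\pm1}]$, let $s_i$ exchange $x_i$ and $x_{i+1}$, and define
$$T_if=tf+\bigl(x_{i+1}-tx_i+(1-t)\beta x_ix_{i+1}\bigr)\frac{f-s_if}{x_i-x_{i+1}},\qquad S_i=T_i+1-t.$$
Both families satisfy the braid relations (§2), so $T_w$ and $S_w$ are defined for every permutation $w$. Write $\gamma=w\mu$ with $\mu$ dominant and $w$ shortest, and set
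$$A_\gamma=T_wx^\mu,\qquad K_\gamma=S_wx^\mu.$$
For a composition $\alpha$ and a partition $\lambda$, set
$$L_\alpha=\sum_{\gamma\in\mathbb N^n,\ \gamma^+=\alpha}A_\gamma,\qquad P_\lambda=\sum_{\gamma\in\mathbb N^n\text{ rearranging }\lambda}A_\gamma.$$
Here $\lambda$ is padded with zeros, and $P_\lambda=0$ if $\lambda$ has more than $n$ nonzero parts.

These polynomials specialize to the following known families. See [DJL] for $\beta=0$ and [Mo, MPS, BSW] for $t=0$.

| | $t=\beta=0$ | $\beta=0$ | $t=0$ |
|---|---|---|---|
| $A_\gamma$ | Demazure atom | $t$-atom | Lascoux atom |
| $K_\gamma$ | key polynomial | $t$-key | Lascoux polynomial |
| $L_\alpha$ | $\mathcal{CS}_\alpha$ | quasisymmetric Hall–Littlewood | quasiGrothendieck |
| $P_\lambda$ | Schur | Hall–Littlewood | Grothendieck |

The two-parameter definition is a degenerate form of Borodin and Wheeler's construction of nonsymmetric spin Hall–Littlewood functions [BW].

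### 1.3 The rule

We use three kinds of weighted moves on a word $\eta$.

**Exchange at $i$.**

* If $\eta_i>\eta_{i+1}$, either swap these entries (weight $1$) or leave them (weight $1-t$).
* If $\eta_i=\eta_{i+1}$, do nothing (weight $1$).
* If $\eta_i<\eta_{i+1}$, swap them (weight $t$).

**Sort an interval $I$.** Rearrange the entries in positions $I$ into weakly decreasing order. The weight is $t^{\operatorname{asc}(\eta|_I)}$.

**Lower at $p$.** Choose $c\in\{\eta_p-1,\eta_p\}$ and take $c$ in hand. Scan the positions $i=1,\dots,p-1$, and let $h_i$ be the value in hand on arriving at $i$. If $\eta_i<h_i$, one may *bump*, that is, exchange the value in hand with the entry at $i$. After the scan, overwrite position $p$ with the value in hand. If $c=\eta_p$, at least one bump is required. The weight is
$$\beta^{\,c-\eta_p+1}\,(1-t)^{\#\text{bumps}}\;t^{\#\{i<p\,:\,h_i<\eta_i\le c\}}.$$
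Every lowering strictly decreases the entry at $p$.

Now let $\gamma,\delta\in\mathbb N^n$, and let $\nu$ be the weakly increasing rearrangement of $\delta$. Turn $\delta$ into $\nu$ by repeatedly swapping the leftmost strictly decreasing adjacent pair. Let $i_1,\dots,i_r$ be the successive positions of these swaps. Put $I_j=\{i:\nu_i\ge j\}$, which is a final interval of $\{1,\dots,n\}$.

A **$\delta$-history from $\gamma$** is a sequence of moves, starting at $\gamma$, of the following form.

1. Exchange at $i_1,\dots,i_r$, in this order.
2. For $j=\nu_n,\nu_n-1,\dots,1$, perform *round $j$*: sort $I_j$, then lower once at each position of $I_j$, from right to left.
3. Sort the whole word.

The weight of a history is the product of the weights of its moves. The history has **type $\lambda$** if its final word is $(-\lambda_n,\dots,-\lambda_1)$.

Let $c_{\gamma\lambda}^\delta$ be the total weight of the $\delta$-histories from $\gamma$ of type $\lambda$. We take it to be $0$ if $\lambda$ has more than $n$ nonzero parts. By construction, $c_{\gamma\lambda}^\delta$ is positive.

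### 1.4 Results

**Theorem 1.** For every $\gamma\in\mathbb N^n$ and every partition $\lambda$,
$$A_\gamma P_\lambda=\sum_{\delta\in\mathbb N^n}c_{\gamma\lambda}^\delta A_\delta.$$

For example, with $n=3$,
$$A_{001}P_{(1)}=A_{002}+t\,(A_{101}+A_{011})+(1-t)\beta\,(A_{102}+A_{012}).$$
For $\delta=(0,1,2)$, the only history of type $(1)$ is
$$(0,0,1)\to(0,1,0)\to(0,1,-1)\to(0,0,-1),$$
where trivial sorts are omitted. Its first move has weight $(1-t)\beta$, and the others have weight $1$.

We show in §5 that, as $n\to\infty$, the $L_\alpha$ become quasisymmetric power series, possibly of unbounded degree. Let $\psi$ be the automorphism of the ring of quasisymmetric functions that complements the descent set of each fundamental function. It restricts to $\omega$ on symmetric functions, and $\psi(\mathcal{CS}_\alpha)=\mathcal{RS}_\alpha$ by [MR]. Applying $\psi$ degree by degree, define the row-strict functions $\mathcal R_\alpha=\psi(L_\alpha)$.

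**Theorem 2.** Every quasisymmetric power series over $\Bbbk$ is uniquely a possibly infinite linear combination of the $L_\tau$, and likewise of the $\mathcal R_\tau$. We have
$$L_\alpha P_\lambda=\sum_\tau C_{\alpha\lambda}^\tau L_\tau,\qquad \mathcal R_\alpha\cdot\omega P_\lambda=\sum_\tau C_{\alpha\lambda}^\tau\mathcal R_\tau,$$
with the positive coefficients
$$C_{\alpha\lambda}^\tau=\sum_{\gamma\in\mathbb N^{\ell(\tau)},\ \gamma^+=\alpha}c_{\gamma\lambda}^\tau.$$

At $t=\beta=0$, the second identity is the expansion (1), with $\lambda$ transposed.

Two further families obey the same rule. For a permutation $\sigma$, define the *permuted-basement atoms*
$$A_\gamma^\sigma=t^{-e(\sigma,\gamma)}S_\sigma A_\gamma,\qquad e(\sigma,\gamma)=\#\{i<j:\sigma(i)>\sigma(j),\ \gamma_i<\gamma_j\}.$$
This follows the operator description of permuted basements in [F, Chapter 4] and [A].

For $\gamma\in\mathbb N^n$, define the *quasi-key* $\mathfrak Q_\gamma=\sum_\zeta A_\zeta$. The sum is over $\zeta\in\mathbb N^n$ such that $\zeta^+=\gamma^+$ and, for every $j$, the $j$th nonzero entry of $\zeta$ is weakly left of that of $\gamma$. At $t=0$ these are the quasiLascoux polynomials of [MPS].

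**Theorem 3.** Each of the families $\{K_\gamma\}$, $\{A_\gamma^\sigma\}$ for fixed $\sigma$, and $\{\mathfrak Q_\gamma\}$, indexed by $\gamma\in\mathbb N^n$, is a $\Bbbk$-basis of $\Bbbk[x_1,\dots,x_n]$. In each basis, multiplication by $P_\lambda$ has positive coefficients. They are given by (11), (12) and (13) below.

**Theorem 4.** For $0\le k\le n$, multiplication by
$$\Phi_k=x_1\cdots x_k\,(1+\beta x_{k+1})\cdots(1+\beta x_n)$$
has positive coefficients in the basis $\{A_\gamma\}$ and in the basis $\{K_\gamma\}$.

For the basis $\{K_\gamma\}$ at $t=0$ and $\beta=-1$, Theorem 4 gives Conjecture 1.5 of Setiabrata and St. Dizier [SS]. Their Conjecture 1.4 follows (§7).

**What is new.** Theorems 1–3 contain the positivity statements of [F, HLMW, S, Mi, DJL] at $\beta=0$. At $t=0$ they contain those of [B, OY] for multiplication by a symmetric Grothendieck polynomial. In these known cases our rule is a different description of the same coefficients; I do not construct bijections with the earlier rules.

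To my knowledge, the two-parameter statements are new. So are their specializations at $t=0$ to Lascoux atoms, quasiGrothendieck functions and quasiLascoux polynomials.

**Method.** We use two established ideas: the rotation element of the affine Hecke algebra, as in the Knop–Sahi recursion [K], and a pairing that makes atoms dual to keys, as in [FL]. The versions needed here are proved below.

## 2. Preliminaries

Put $z_i=x_i^{-1}+\beta$. Substitution gives
$$T_i=t+\frac{z_i-tz_{i+1}}{z_i-z_{i+1}}\,(s_i-1). \tag{2}$$
These are the usual Demazure–Lusztig operators in the variables $z_i^{-1}$. They therefore satisfy the braid relations and $(T_i-t)(T_i+1)=0$.

The quadratic relation says $S_iT_i=T_iS_i=t$, so the $S_i$ also satisfy the braid relations. Both $T_i$ and $S_i$ commute with multiplication by $s_i$-invariant functions. A direct computation from (2) gives the operator identity $T_iz_{i+1}=z_iS_i$, and hence
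$$T_iz_{i+1}T_i=tz_i. \tag{3}$$

The action on the $A_\gamma$ is
$$
\begin{array}{c|c|c}
 & T_iA_\gamma & S_iA_\gamma\\ \hline
\gamma_i>\gamma_{i+1} & A_{s_i\gamma} & A_{s_i\gamma}+(1-t)A_\gamma\\
\gamma_i=\gamma_{i+1} & tA_\gamma & A_\gamma\\
\gamma_i<\gamma_{i+1} & tA_{s_i\gamma}-(1-t)A_\gamma & tA_{s_i\gamma}
\end{array} \tag{4}
$$
The first row follows from the definition, and the third from the quadratic relation. For the second, write $\gamma=w\mu$ with $w$ shortest. Then $s_iw=ws_j$ is longer than $w$, for some $j$ with $\mu_j=\mu_{j+1}$. Thus $T_iA_\gamma=T_wT_jx^\mu=tA_\gamma$.

The last column of (4) is exactly the exchange move. Also, (4) gives $T_iP_\lambda=tP_\lambda$, so $P_\lambda$ is symmetric by (2). Finally,
$$x_1\cdots x_n\,A_\gamma=A_{\gamma+(1,\dots,1)}. \tag{5}$$

Write $\zeta\succ\gamma$ if $|\zeta|>|\gamma|$, or if $|\zeta|=|\gamma|$ and $\sum\zeta_i^2<\sum\gamma_i^2$.

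**Lemma 5.** The difference $A_\gamma-x^\gamma$ is a $\Bbbk$-combination of monomials $x^\zeta$ with $\zeta\succ\gamma$ and $\min\gamma\le\zeta_i\le\max\gamma$ for all $i$. The families $\{A_\gamma\}$ and $\{K_\gamma\}$ are $\Bbbk$-bases of the Laurent polynomial ring. Their members with $\gamma\in\mathbb N^n$ are bases of the polynomial ring.

*Proof.* For $p>q$,
$$T_i(x_i^px_{i+1}^q)=x_i^qx_{i+1}^p+(1-t)\sum_{q<r<p}x_i^rx_{i+1}^{p+q-r}+(1-t)\beta\sum_{q<r\le p}x_i^rx_{i+1}^{p+q+1-r}.$$
Also $T_i(x^\eta+x^{s_i\eta})=t(x^\eta+x^{s_i\eta})$. So $T_ix^\eta$ always involves only $x^\eta$, $x^{s_i\eta}$ and $\succ$-larger monomials with exponents in the same range.

The first claim follows by induction on $\operatorname{asc}(\gamma)$. It gives unitriangularity on each finite box $[a,b]^n$ of exponents. By (4), $K_\gamma-A_\gamma$ is a combination of $A_\eta$ with $\eta$ a rearrangement of $\gamma$ and $\operatorname{asc}(\eta)<\operatorname{asc}(\gamma)$. The basis claims follow. ∎

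We write $[A_\delta]f$ and $[K_\delta]f$ for coefficients in these bases.

**Lemma 6.** If $c$ is positive, $m\in\mathbb Z$ and $t^mc\in\Bbbk$, then $t^mc$ is positive.

*Proof.* Write $t^mc$ as a sum of terms $t^a(1-t)^b\beta^d$ with $a\in\mathbb Z$. Let $a_0$ be the least exponent $a$ that occurs. The coefficient of $t^{a_0}$ in the sum is a nonempty sum of powers of $\beta$, so it is nonzero. Hence $a_0\ge0$. ∎

## 3. Division by a variable

For $1\le p\le n$, put $\Omega_p=T_pT_{p+1}\cdots T_{n-1}z_n$, and let $\Omega=\Omega_1$. The braid relations, the identity (3) and $S_iT_i=t$ give, respectively,
$$
\begin{aligned}
\Omega_pT_i&=T_{i+1}\Omega_p\qquad(p\le i\le n-2),\\
\Omega_pT_{n-1}\cdots T_p&=t^{n-p}z_p,\\
S_{p-1}\cdots S_1\Omega&=t^{p-1}\Omega_p.
\end{aligned}\tag{6}
$$

**Lemma 7.** For $u\in\mathbb Z^{n-1}$ and $a\in\mathbb Z$,
$$\Omega A_{(u,a)}=\sum_{c\in\{a-1,a\}}\beta^{\,c-a+1}\,t^{\#\{i\,:\,u_i\le c\}}A_{(c,u)}.$$

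*Proof.* Suppose the formula holds for $u$, and $u_i>u_{i+1}$. Applying $T_{i+1}$ and using (4) and (6) gives the formula for $s_iu$. So we may assume that $u$ is dominant.

Let $r=\#\{i:u_i\ge a\}$ and $\mu=(u_1,\dots,u_r,a,u_{r+1},\dots,u_{n-1})$. Let $\mu^-$ be $\mu$ with its $(r+1)$st entry replaced by $a-1$. Both words are dominant, and $A_{(u,a)}=T_{n-1}\cdots T_{r+1}x^\mu$. By (6),
$$\Omega A_{(u,a)}=t^{n-1-r}\,T_1\cdots T_r\,z_{r+1}x^\mu=t^{n-1-r}\,T_1\cdots T_r\,(A_{\mu^-}+\beta A_\mu).$$
By (4),
$$T_1\cdots T_rA_{\mu^-}=A_{(a-1,u)},\qquad T_1\cdots T_rA_\mu=t^{\#\{i\,:\,u_i=a\}}A_{(a,u)}.$$
Since $n-1-r=\#\{i:u_i\le a-1\}$, the formula follows. ∎

**Lemma 8.** Suppose $\eta_q<\eta_p$ for all $q>p$. Then
$$x_p^{-1}A_\eta=\sum \mathrm{wt}\cdot A_\zeta,$$
where the sum is over all lowerings $\eta\to\zeta$ at $p$ and $\mathrm{wt}$ is the weight of the lowering.

*Proof.* Write $\eta=(u,a,v)$ with $a=\eta_p$. By (6),
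$$z_p=t^{1-n}S_{p-1}\cdots S_1\,\Omega\,T_{n-1}\cdots T_p.$$
All entries of $v$ are at most $a-1$, so $T_{n-1}\cdots T_pA_\eta=A_{(u,v,a)}$. Lemma 7 now gives
$$z_pA_\eta=\sum_{c\in\{a-1,a\}}\beta^{\,c-a+1}\,t^{-\#\{i\,:\,u_i>c\}}\,S_{p-1}\cdots S_1A_{(c,u,v)}.$$

Expand the right side using (4). When $S_i$ is applied, position $i+1$ holds $u_i$, and we regard the entry at position $i$ as the value in hand $h_i$. Leaving a pair $h_i>u_i$ unswapped is a bump and has weight $1-t$. In every other case the value in hand moves on, with weight $t$ if $h_i<u_i$ and weight $1$ otherwise.

Since $h_i\le c$ for all $i$, the total exponent of $t$ is
$$\#\{i:h_i<u_i\}-\#\{i:u_i>c\}=\#\{i:h_i<u_i\le c\}.$$
We thus obtain every lowering at $p$ with its weight, together with one extra term. That term has $c=a$ and no bump, and it equals $\beta A_\eta$. It is removed on passing to $x_p^{-1}=z_p-\beta$. ∎

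**Lemma 9.** Let $I$ be a final interval on which $\eta$ is weakly decreasing. Lower once at each position of $I$, from right to left. Then no bump occurs at a position in $I$, and
$$\Bigl(\prod_{p\in I}x_p^{-1}\Bigr)A_\eta=\sum\mathrm{wt}\cdot A_\zeta,$$
summed over all such sequences of lowerings $\eta\to\zeta$.

*Proof.* We show by downward induction on $p\in I$ that, just before the lowering at $p$:

* each position $q\le p$ of $I$ still holds $\eta_q$;
* each position $q>p$ holds a value less than $\eta_q$.

This is clear for $p=n$. During the lowering at $p$, the value in hand is at most $\eta_p$. It cannot bump at $q\in I$ with $q<p$, because $\eta_q\ge\eta_p$. The entry at $p$ strictly decreases, and later entries are unchanged. This completes the induction.

Since $\eta_q\le\eta_p$ for $q>p$, Lemma 8 applies at every step. ∎

## 4. Proof of Theorem 1

Let $\varepsilon(f)=[A_{(0,\dots,0)}]f$. By (4), $\varepsilon(T_if)=t\,\varepsilon(f)$.

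If $\nu\in\mathbb N^n$ is weakly increasing, a $\nu$-history has no exchange moves. We treat this case first.

**Lemma 10.** Let $\nu\in\mathbb N^n$ be weakly increasing, let $g$ be a symmetric Laurent polynomial, and let $\eta\in\mathbb Z^n$. Then
$$\varepsilon(g\,x^{-\nu}A_\eta)=\sum_H\mathrm{wt}(H)\,\varepsilon\bigl(g\,x^{\mu(H)}\bigr). \tag{7}$$
Here $H$ runs over the $\nu$-histories from $\eta$, defined by the same moves, and $\mu(H)$ is the final word of $H$.

*Proof.* Put $D_j=\prod_{p\in I_j}x_p^{-1}$, so that $x^{-\nu}=D_1\cdots D_{\nu_n}$. Put
$$\varphi_j(f)=\varepsilon(gD_1\cdots D_jf).$$
Since $I_1\supseteq\dots\supseteq I_j$, the factor $gD_1\cdots D_j$ is symmetric in the variables indexed by $I_j$. Hence $\varphi_j(T_if)=t\varphi_j(f)$ whenever $i,i+1\in I_j$.

Let $\zeta'$ be obtained from a word $\zeta$ by sorting $I_j$. By (4), $A_\zeta$ is obtained from $A_{\zeta'}$ by applying $\operatorname{asc}(\zeta|_{I_j})$ such operators $T_i$. Therefore
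$$\varphi_j(A_\zeta)=t^{\operatorname{asc}(\zeta|_{I_j})}\,\varphi_{j-1}(D_jA_{\zeta'}).$$
By Lemma 9, the right side is $\sum\mathrm{wt}\cdot\varphi_{j-1}(A_\xi)$, summed over all ways $\zeta\to\xi$ of performing round $j$.

Apply this for $j=\nu_n,\dots,1$. Finally, since $g$ is symmetric, the same sorting argument gives $\varphi_0(A_\zeta)=t^{\operatorname{asc}(\zeta)}\varepsilon(gx^\mu)$, where $\mu$ is the dominant rearrangement of $\zeta$. This accounts for the last move. ∎

**Proposition 11.** For every weakly increasing $\nu\in\mathbb Z^n$ and every Laurent polynomial $f$,
$$\varepsilon(x^{-\nu}f)=[A_\nu]f.$$

*Proof.* By (5) and linearity, we may assume $\nu\in\mathbb N^n$ and $f=A_\eta$. By (7) with $g=1$, the left side is the total weight of the $\nu$-histories from $\eta$ that end at the zero word.

We claim that such a history has no bump. Otherwise, consider its last bump. Suppose it occurs in round $j$, at position $i$, during the lowering at $p$. It leaves a value $h$ at position $i$, and a value $h'<h$ is then written at $p\in I_j$. By Lemma 9, $i\notin I_j$, so $\nu_i\le j-1$.

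Every later lowering has no bump, so it just subtracts $1$ from one entry. Follow the two entries through the remaining sorts. The entry $h'$ is lowered once in each of the rounds $j-1,\dots,1$. The entry $h$ is lowered once in each of the rounds $\nu_i,\dots,1$. Their final values satisfy
$$h-\nu_i>h'-(j-1).$$
They cannot both be zero, which proves the claim.

In a history without bumps, the entry starting at position $i$ ends with value $\eta_i-\nu_i$. So we must have $\eta=\nu$. In that case there is exactly one such history. Every interval it sorts is constant and every lowering has weight $1$, so its weight is $1$. ∎

*Proof of Theorem 1.* We may assume that $\lambda$ has at most $n$ nonzero parts. By Lemma 5, only $\delta\in\mathbb N^n$ can occur in the expansion.

The last column of (4) shows that, for every word $\zeta$,
$$[A_\zeta]f=[A_{s_i\zeta}]\,S_if\qquad\text{if }\zeta_i>\zeta_{i+1}. \tag{8}$$
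Apply (8) along the swaps $i_1,\dots,i_r$ that turn $\delta$ into $\nu$. Since $P_\lambda$ commutes with every $S_i$, Proposition 11 gives
$$[A_\delta](P_\lambda A_\gamma)=\varepsilon\bigl(P_\lambda\,x^{-\nu}\,S_{i_r}\cdots S_{i_1}A_\gamma\bigr).$$

Expanding $S_{i_r}\cdots S_{i_1}A_\gamma$ by (4) produces the exchange moves of a $\delta$-history. Lemma 10 then yields
$$[A_\delta](P_\lambda A_\gamma)=\sum_H\mathrm{wt}(H)\,\varepsilon\bigl(P_\lambda x^{\mu(H)}\bigr),$$
summed over all $\delta$-histories $H$ from $\gamma$.

The word $-\mu(H)$ is weakly increasing. A second use of Proposition 11 gives
$$\varepsilon\bigl(P_\lambda x^{\mu(H)}\bigr)=[A_{-\mu(H)}]P_\lambda.$$
This is $1$ if $H$ has type $\lambda$, and $0$ otherwise. ∎

## 5. Proof of Theorem 2

For a polynomial $f$ in $n$ variables, put
$$\rho_jf=f(x_1,\dots,x_{j-1},0,x_j,\dots,x_{n-1}).$$
Let $\gamma\setminus j$ denote $\gamma$ with its $j$th entry deleted. We claim that, for $\gamma\in\mathbb N^n$,
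$$\rho_jA_\gamma=\begin{cases}A_{\gamma\setminus j}&\text{if }\gamma_j=0,\\0&\text{if }\gamma_j>0.\end{cases}\tag{9}$$
This is clear for dominant $\gamma$. The definition of $T_i$ gives
$$\rho_jT_i=\begin{cases}T_{i-1}\rho_j&\text{if }j<i,\\ \rho_{i+1}-(1-t)\rho_i&\text{if }j=i,\\ t\rho_i&\text{if }j=i+1,\\ T_i\rho_j&\text{if }j>i+1.\end{cases}$$
Suppose (9) holds for $\gamma$, and $\gamma_i>\gamma_{i+1}$. Then $\gamma_i>0$, so $\rho_iA_\gamma=0$. The four identities then give (9) for $A_{s_i\gamma}=T_iA_\gamma$. This proves (9) by induction on $\operatorname{asc}(\gamma)$.

By (9), every $\rho_j$ sends $L_\alpha$ in $n$ variables to $L_\alpha$ in $n-1$ variables. So the coefficient of $x^\eta$ in $L_\alpha$ depends only on $\eta^+$. Hence $L_\alpha$ defines a quasisymmetric power series. Likewise $P_\lambda$ defines a symmetric power series.

By Lemma 5, $L_\alpha$ is the monomial quasisymmetric function $M_\alpha$ plus a combination of $M_\tau$ with $\tau\succ\alpha$. There are finitely many compositions of each size, so expansions in the $L_\tau$ exist and are unique.

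Expand $L_\alpha P_\lambda$ in the $L_\tau$. Fix $\tau$, restrict to $n=\ell(\tau)$ variables, and take the coefficient of $A_\tau$. This extracts the coefficient of $L_\tau$. By Theorem 1, it equals $\sum_{\gamma^+=\alpha}c_{\gamma\lambda}^\tau$.

Applying $\psi$ gives the row-strict statements. ∎

## 6. Duality and proof of Theorem 3

**Proposition 12.** For all $\delta\in\mathbb Z^n$ and all Laurent polynomials $f$, we have $\varepsilon(fK_{-\delta})=[A_\delta]f$. Consequently, for every Laurent polynomial $g$,
$$[K_\delta](gK_\gamma)=[A_{-\gamma}](gA_{-\delta}). \tag{10}$$

*Proof.* By (2),
$$f\,T_ih-(T_if)\,h=(T_i-t)\bigl((s_if)h\bigr).$$
The functional $\varepsilon$ kills the right side. Hence $\varepsilon(f\,S_ih)=\varepsilon((S_if)\,h)$.

For weakly increasing $\delta$, the first claim is Proposition 11. If $\delta_i>\delta_{i+1}$, then $K_{-\delta}=S_iK_{-s_i\delta}$. Induction on $\operatorname{asc}(-\delta)$ and (8) give
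$$\varepsilon(fK_{-\delta})=\varepsilon\bigl((S_if)K_{-s_i\delta}\bigr)=[A_{s_i\delta}]S_if=[A_\delta]f.$$

Thus $\{A_\delta\}$ and $\{K_{-\delta}\}$ are dual bases for the pairing $(f,h)\mapsto\varepsilon(fh)$. Both sides of (10) equal $\varepsilon(gK_\gamma A_{-\delta})$. ∎

We now treat the three families of Theorem 3.

**Keys.** The basis property is in Lemma 5. Let $\mathbf N=(N,\dots,N)$, where $N$ is at least every entry of $\gamma$ and $\delta$. By (10), (5) and Theorem 1,
$$[K_\delta](K_\gamma P_\lambda)=c_{\mathbf N-\delta,\ \lambda}^{\mathbf N-\gamma}. \tag{11}$$

**Permuted basements.** Suppose $\sigma(i)<\sigma(i+1)$, so that $S_{\sigma s_i}=S_\sigma S_i$. The difference $e(\sigma s_i,\gamma)-e(\sigma,s_i\gamma)$ is $1$ if $\gamma_i<\gamma_{i+1}$ and $0$ otherwise. By (4),
$$A_\gamma^{\sigma s_i}=\begin{cases}A^\sigma_{s_i\gamma}&\text{if }\gamma_i\le\gamma_{i+1},\\ A^\sigma_{s_i\gamma}+(1-t)\,t^mA^\sigma_\gamma&\text{if }\gamma_i>\gamma_{i+1},\end{cases}$$
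where $m=e(\sigma,\gamma)-e(\sigma,s_i\gamma)$.

In the second case, $m$ counts the indices $j$ with $\sigma(i)<\sigma(j)<\sigma(i+1)$ that satisfy one of the following:

* $j<i$ and $\gamma_{i+1}\le\gamma_j<\gamma_i$;
* $j>i+1$ and $\gamma_{i+1}<\gamma_j\le\gamma_i$.

So $m\ge0$, and the displayed transition is invertible over $\Bbbk$. By induction on the length of $\sigma$, each family $\{A_\gamma^\sigma\}$ is a $\Bbbk$-basis.

Applying $S_\sigma$ to Theorem 1 gives
$$A_\gamma^\sigma P_\lambda=\sum_\delta t^{\,e(\sigma,\delta)-e(\sigma,\gamma)}\,c_{\gamma\lambda}^\delta\,A_\delta^\sigma. \tag{12}$$
The coefficients lie in $\Bbbk$ by the basis property. They are therefore positive by Lemma 6.

**Quasi-keys.** The $\mathfrak Q_\gamma$ are unitriangular in the $A_\gamma$, so they form a basis.

Fix $\zeta,\delta\in\mathbb N^n$, and apply (9) to the expansion of $A_\zeta P_\lambda$ at each zero position of $\delta$. This shows that $c_{\zeta\lambda}^\delta=0$ unless $\operatorname{supp}\zeta\subseteq\operatorname{supp}\delta$. In that case $c_{\zeta\lambda}^\delta=c_{\eta\lambda}^\tau$, where $\tau=\delta^+$ and $\eta$ is the restriction of $\zeta$ to $\operatorname{supp}\delta$.

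Grouping terms by $(\tau,\eta)$ gives
$$\mathfrak Q_\gamma P_\lambda=\sum_\tau\ \sum_{\eta\in\mathbb N^{\ell(\tau)},\ \eta^+=\gamma^+}c_{\eta\lambda}^\tau\sum_{\delta\in X(\tau,\eta)}A_\delta. \tag{13}$$
To describe $X(\tau,\eta)$, let $p_1<\dots<p_k$ be the support of $\gamma$ and $j_1<\dots<j_k$ the support of $\eta$. Then $X(\tau,\eta)$ consists of the words $\delta\in\mathbb N^n$ with $\delta^+=\tau$ whose support $q_1<\dots<q_{\ell(\tau)}$ satisfies $q_{j_r}\le p_r$ for all $r$.

This set of supports is closed under moving positions to the left and under componentwise maximum. So it is empty or consists of all supports weakly left of a single one. Each innermost sum in (13) is therefore zero or a single quasi-key. This completes the proof of Theorem 3. ∎

## 7. Proof of Theorem 4, and the conjectures of Setiabrata and St. Dizier

We have $\Phi_k=(x_1\cdots x_n)\,z_{k+1}\cdots z_n$. By (5) and (10), it suffices to show that multiplication by $z_{k+1}\cdots z_n$ has positive coefficients in the basis $\{A_\gamma\}_{\gamma\in\mathbb Z^n}$. We may assume $k<n$.

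For $p<n$ we have $\Omega_p=T_p\Omega_{p+1}$. Induction on $m$, using the first identity of (6), gives
$$\Omega_p^m=T_{p+m-1}\cdots T_p\,\Omega_{p+1}^m\qquad(0\le m\le n-p).$$
Take $m=n-p$ and multiply on the left by $\Omega_p$. The second identity of (6) gives
$$\Omega_p^{\,n-p+1}=t^{n-p}z_p\,\Omega_{p+1}^{\,n-p}.$$

Put $r=n-k$. Since $\Omega_n=z_n$, iterating gives $\Omega_{k+1}^r=t^{\binom r2}z_{k+1}\cdots z_n$. By the third identity of (6),
$$z_{k+1}\cdots z_n=t^{-kr-\binom r2}\,(S_k\cdots S_1\Omega)^r.$$

The operators $S_i$ and $\Omega$ have positive coefficients in the basis $\{A_\gamma\}$, by (4) and Lemma 7. The left side has coefficients in $\Bbbk$, by Lemma 5. Lemma 6 completes the proof of Theorem 4. ∎

The Lascoux polynomials $\mathfrak L_\gamma$ of [SS] are the $K_\gamma$ at $t=0$ and $\beta=-1$. An expansion of a polynomial of lowest degree $d$ is *graded nonnegative* if each $\mathfrak L_\delta$ has coefficient in $(-1)^{|\delta|-d}\,\mathbb N$.

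**Corollary 13.**

1. For all $\gamma\in\mathbb N^n$ and $1\le k\le n$, the product $x_1\cdots x_k(1-x_{k+1})\cdots(1-x_n)\,\mathfrak L_\gamma$ is a graded nonnegative sum of Lascoux polynomials.
2. For every permutation $w$ of $\{1,\dots,n\}$, so is
$$x_1^n\cdots x_n^n\,\mathfrak S_w(x_n^{-1},\dots,x_1^{-1};1,\dots,1),$$
where $\mathfrak S_w$ is the double Schubert polynomial.

*Proof.* Give $\beta$ degree $-1$. Then $K_\gamma$ and $\Phi_k$ are homogeneous of degrees $|\gamma|$ and $k$. By Theorem 4 at $t=0$, the coefficient $[K_\delta](\Phi_kK_\gamma)$ is a nonnegative integer multiple of $\beta^{|\delta|-|\gamma|-k}$. Setting $\beta=-1$ proves part 1, which is [SS, Conjecture 1.5].

Setiabrata and St. Dizier prove that this conjecture implies their Conjecture 1.4, a positivity statement for all %-avoiding diagrams. Part 2 is its stated special case for permutations, which they had established for vexillary $w$. ∎
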